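\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,%
    nofootinbib]{revtex4}
\usepackage{times,mathptmx,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}} \newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}} \newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}} \newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}} \newcommand{\cW}{\mathcal{W}}
\newcommand{\tA}{\widetilde{A}} \newcommand{\tB}{\widetilde{B}}
\newcommand{\tG}{\widetilde{G}} \newcommand{\tQ}{\widetilde{Q}}
\newcommand{\vX}{\vec{X}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\lem}[1]{Lemma~\ref{#1}}

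\begin{document}
\title{Quantum central limits without a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg proved that in a tracial state, non-commutative polynomials of
averages of i.i.d.\ observables have classical limit distributions. We settle
his two conjectures about other states. The classical limit holds whenever the
covariance matrix is symmetric. The general quasi-free conjecture is false:
for every non-symmetric covariance matrix, there are matrices with that
covariance and a cubic polynomial whose distribution has no limit. We also
find the correct statement for general states. The possible limits associated
with a polynomial in quasi-free variables are exactly the spectral measures of
its self-adjoint extensions, allowing extensions to a larger Hilbert space.
Finally, the tracial theorem holds for unbounded variables with finite
variance, while its non-tracial extension does not.
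\end{abstract}
\maketitle

\section{Introduction}

The classical central limit theorem for random vectors gives, at no extra
cost, the limiting distribution of every polynomial in the averaged
coordinates. In quantum probability the coordinates need not commute, and then
they have no joint distribution. A self-adjoint polynomial in them can still
be measured, so one can ask directly whether its distribution converges.
Kuperberg \cite{K:tracial} proved that it does if the state is a trace. He
conjectured that the same classical limit holds if the covariance matrix is
merely symmetric \cite{K:words}, and that for an arbitrary state the limit is
the corresponding polynomial in quasi-free variables \cite{K:tracial}. In this
paper we prove the first conjecture, disprove the second, and find what should
replace it.

By a \emph{model} we mean a von Neumann algebra $\cM$, a normal state $\rho$,
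and self-adjoint elements $A_1,\ldots,A_a \in \cM$ with mean 0. Its
\emph{covariance} is the positive semidefinite Hermitian matrix
$$C_{jk} = \rho(A_jA_k).$$
For $B \in \cM$, let $B^{(k)} \in \cM^{\otimes N}$ be the copy of $B$ in the
$k$th factor, and call
$$\tB = N^{-1/2}(B^{(1)} + \cdots + B^{(N)})$$
the \emph{average} of $B$. If $p$ is a self-adjoint non-commutative polynomial,
we write $p(\tA)$ for $p(\tA_1,\ldots,\tA_a)$ and $\cL[p(\tA)]$ for its
spectral measure in the state $\rho^{\otimes N}$. Limits of measures are weak
limits.

\begin{theorem} \label{th:main}
Let $C$ be a positive semidefinite Hermitian matrix.

(a) If $C$ is symmetric, then for every model with covariance $C$ and every
self-adjoint polynomial $p$,
$$\lim_{N \to \infty} \cL[p(\tA)] = \cL[p(X_1,\ldots,X_a)],$$
where $X_1,\ldots,X_a$ are classical centered Gaussian variables with
covariance $C$.

(b) If $C$ is not symmetric, then there are a model with covariance $C$ on a
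matrix algebra and a self-adjoint cubic polynomial $p$ such that $\cL[p(\tA)]$
has no limit. If $C$ is invertible, the state can be taken to be faithful.
\end{theorem}

The example behind part (b) is a single qubit with density matrix
$(I + r\sigma_z)/2$, for any $0 < r \le 1$. We take $A_1 = \sigma_x$,
$A_2 = \sigma_y$, and
\begin{equation} \label{e:cubic}
p(x,y) = x^3 + xy^2 - yxy + y^2x.
\end{equation}
When $N$ is even, $p(\tA)$ is exactly 0 with probability at least $r/120$. When
$N$ is odd, it avoids a fixed neighborhood of 0 with probability tending to 1.

To say what is true for general $C$, we recall the quasi-free variables. Choose
vectors $f_1,\ldots,f_a$ that span $\C^m$ and satisfy $\ip{f_j,f_k} = C_{jk}$.
(Inner products are linear on the right.) Let $\cF$ be the bosonic Fock space
over $\C^m$, with vacuum $\Omega$, and let $\cD$ be its subspace of
finite-particle vectors. The \emph{quasi-free variables} are the operators
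$$X_j = c^*(f_j) + c(f_j)$$
on $\cD$, where $c^*$ and $c$ denote creation and annihilation. The operator
$T = p(\vX)$ is symmetric on $\cD$, but it need not be essentially
self-adjoint. We say that a probability measure $\mu$ is a \emph{law of $T$} if
it is the spectral measure at $\Omega$ of a self-adjoint operator
$S \supseteq T$ on some Hilbert space that contains $\cF$. We say that $T$ is
\emph{determinate} if it has exactly one law.

\begin{theorem} \label{th:laws}
Fix $C$ and a self-adjoint polynomial $p$, and let $T = p(\vX)$.

(a) For every model with covariance $C$, the sequence $\cL[p(\tA)]$ is tight
and each of its limit points is a law of $T$. In particular it converges if
$T$ is determinate.

(b) $T$ is determinate if and only if $\Omega$ lies in the closure of
$(T-z)\cD$ for all $z$ in the upper half-plane, or for all $z$ in the lower
half-plane.

(c) There are a model $A_1,\ldots,A_{a'}$, whose first $a$ variables have
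covariance $C$, and a self-adjoint polynomial $P$ with
$$P(X_1,\ldots,X_{a'}) = p(X_1,\ldots,X_a),$$
such that the limit points of $\cL[P(\tA)]$ are exactly the laws of $T$.
\end{theorem}

So the quasi-free operator $T$ governs the limit, as the conjecture would have
it, if and only if $T$ is determinate. If it is not, then one sequence of
i.i.d.\ bounded observables can visit all of the laws of $T$.

There is also a version for several polynomials at once.

\begin{theorem} \label{th:joint}
Consider a model with covariance $C$. Suppose that
$p_1(\vX),\ldots,p_n(\vX)$ are essentially self-adjoint on $\cD$, with closures
$T_1,\ldots,T_n$. If $g_1,\ldots,g_n$ are bounded continuous functions, then
\begin{multline*}
\lim_{N \to \infty} \rho^{\otimes N}\bigl(g_1(p_1(\tA)) \cdots
    g_n(p_n(\tA))\bigr) \\
= \ip{\Omega, g_1(T_1) \cdots g_n(T_n)\Omega}.
\end{multline*}
The hypothesis holds for all self-adjoint polynomials if $C$ is symmetric, and
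for those of degree at most 2 in general.
\end{theorem}

In particular the degree in \thm{th:main}(b) is the least possible. Kuperberg
also asked for a theorem about unbounded variables. In the tracial case we
obtain the same moment hypothesis as in the classical theorem.

\begin{theorem} \label{th:unbounded}
(a) Let $\rho$ be a faithful normal tracial state on $\cM$. Let
$A_1,\ldots,A_a$ be self-adjoint operators affiliated with $\cM$, with mean 0
and finite variance. Then the conclusion of \thm{th:main}(a) holds, where
$p(\tA)$ is formed in the algebra of operators affiliated with
$\cM^{\otimes N}$.

(b) Let $\rho$ be a vector state. Let $A_1,\ldots,A_a$ be symmetric operators
with mean 0 on a common dense invariant domain that contains the state vector.
Then Theorems \ref{th:main}(a), \ref{th:laws}(a), and \ref{th:joint} hold if
each polynomial in the averages is replaced by any self-adjoint extension.
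\end{theorem}

These results have some limitations. \thm{th:laws}(c) uses extra variables and
an infinite-dimensional algebra, and it changes $p$ by terms that vanish in the
quasi-free limit. Section~\ref{s:not} shows that some change in $p$ is
unavoidable. We do not decide convergence for each individual model when $T$ is
indeterminate, and we give no rate of convergence. Without a trace, finite
variance is not enough (Section~\ref{s:not} again), but we do not find the
weakest moment hypothesis that is.

\subsection{Some earlier results}

Giri and von Waldenfels \cite{GW} proved that the joint moments of the averages
converge to quasi-free moments in any state. Goderis, Verbeure, and Vets
\cite{GVV} proved the analogous result for exponentials, following the theorem
of Cushen and Hudson \cite{CH} for conjugate pairs. Jak\v{s}i\'c, Pautrat, and
Pillet \cite{JPP} treated, in any state, products of bounded functions of
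single averages. For continuous functions this is the linear case of
\thm{th:joint}. Gu\c{t}\u{a} and Butucea \cite{GB} proved convergence in
moments for quantum $U$-statistics, and convergence in distribution for
non-degenerate kernels and kernels of order 2. Thus the new content of our
convergence theorems is in degree 3 and higher, where the limit is generally
not determined by its moments.

The closest work on the conjectures is by Michoel and Nachtergaele \cite{MN}.
For spins in a coherent state, they showed that polynomials in the averages
converge on finite-particle vectors in Fock space, and they concluded that the
quasi-free conjecture holds for a pure qubit. However, the step from
convergence on a domain to resolvent convergence needs that domain to be a core
for a self-adjoint limit. The case $r=1$ of example \eqref{e:cubic} shows that
the conclusion does not hold for all polynomials.

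Several of our tools are borrowed. Extensions to a larger space are due to
Naimark \cite{Naimark}, and their relation to limits of self-adjoint
approximations goes back to Carleman, Stone \cite{Stone}, and Naimark. Lemmas
\ref{l:limit}, \ref{l:criterion}, and \ref{l:shell} adapt this classical theory.
Ashhab, Fischer, Lonigro, Braak, and Burgarth \cite{AFLBB} found that Fock space
truncations of higher-order squeezing operators alternate between two
self-adjoint extensions according to parity. Our qubit example has the same
mechanism, with the truncation supplied by the total spin. Fischer, Burgarth,
and Lonigro \cite{FBL} showed that a vanishing higher-order term can select
different extensions along different sequences. The construction for
\thm{th:laws}(c) uses the Holstein-Primakoff representation \cite{HP}, and it is
in the spirit of the perturbative gadgets of Hamiltonian complexity \cite{KKR}.

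\section{Outline of the proofs}

Write
$$G_\mu(z) = \int \frac{d\mu(x)}{x-z}$$
for the Cauchy transform of a probability measure $\mu$. If $\mu$ is the
spectral measure of a self-adjoint operator $H$ at a unit vector $\xi$, then
for any $\psi$ in the domain of $H$,
\begin{equation} \label{e:quasi}
|G_\mu(z) - \ip{\xi,\psi}| \le \frac{\|(H-z)\psi - \xi\|}{|\im z|}.
\end{equation}
Thus we can find a distribution by solving one linear equation approximately.

The positive results come from taking $H = p(\tA)$ and letting $\psi$ be
another polynomial in $\tA$ applied to the state vector. The square of the
right side of \eqref{e:quasi} is then a combination of joint moments, so its
limit is known. The point is that $\psi$ may use all of the variables, and not
only powers of $p$. We organize this argument with an ultraproduct, which
handles the indeterminate case at the same time. It confirms a suggestion in
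the last section of \cite{K:tracial}, that the theorem there might be derived
from the convergence of moments.

For the counterexample, we decompose $N$ qubits by total spin. In each summand,
the polynomial \eqref{e:cubic} is a tridiagonal matrix with zero diagonal. It
has a null vector if its size is odd and it is invertible if its size is even,
and both can be estimated explicitly.

For \thm{th:laws}(c), we first approximate a given law of $T$ by adding to $T$
a finite matrix $V$ that acts only on states with between $L$ and $2L$
particles. The difficulty is that $V$ changes with $L$, while the model and the
polynomial must be fixed. We store a whole sequence of matrices $V$ in finitely
many bounded operators on an auxiliary register. The register enters the
polynomial with a factor of $N^{-1/2}$, so it vanishes in the quasi-free limit.
High powers of the particle number amplify it, so that at a chosen value of $N$
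exactly one of the stored matrices takes effect.

\section{The proofs}

The Fock space $\cF$ has an orthonormal basis of occupation vectors
$\ket{\alpha}$ with $\alpha \in \Z_{\ge 0}^m$. We call
$|\alpha| = \alpha_1 + \cdots + \alpha_m$ the \emph{level} of $\ket{\alpha}$.
Let $\cF_n$ be the span of the levels up to $n$, and let $\Pi_n$ be the
projection onto it. A polynomial of degree $d$ in $\vX$ maps $\cF_n$ to
$\cF_{n+d}$ with norm $O((n+1)^{d/2})$. Since the $f_j$ span $\C^m$, induction
on the level shows that every vector in $\cD$ has the form $q(\vX)\Omega$ for a
polynomial $q$.

\subsection{Every limit is a law}

By the GNS construction, $\rho^{\otimes N}$ is given by a unit vector
$\Omega_N$ in a Hilbert space $\cH_N$. The theorem of Giri and von Waldenfels
\cite{GW} states that for self-adjoint, mean 0 elements of any $*$-algebra with
a state, and for every polynomial $q$,
\begin{equation} \label{e:gw}
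\lim_{N \to \infty} \ip{\Omega_N,q(\tA)\Omega_N} = \ip{\Omega,q(\vX)\Omega}.
\end{equation}

Let $\omega$ be a free ultrafilter on the positive integers. The ultraproduct
$\cH_\omega$ is the Hilbert space of bounded sequences $\xi_N \in \cH_N$, with
inner product $\lim_\omega \ip{\xi_N,\eta_N}$, modulo null sequences. A bounded
sequence of operators $B_N$ induces an operator $(B_N)_\omega$, and this
assignment is a $*$-homomorphism. By \eqref{e:gw}, the rule
$$q(\vX)\Omega \mapsto (q(\tA)\Omega_N)_N$$
is well-defined and isometric. We use it to regard $\cF$ as a subspace of
$\cH_\omega$.

\begin{lemma} \label{l:limit}
Let $H_N = p(\tA)$ and $T = p(\vX)$. There are a closed subspace $\cH$ with
$\cF \subseteq \cH \subseteq \cH_\omega$ and a self-adjoint operator
$S \supseteq T$ on $\cH$ such that
$$(g(H_N))_\omega\, \xi = g(S)\xi$$
for all $\xi \in \cH$ and all bounded continuous functions $g$.
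\end{lemma}

\begin{proof}
The operator
$$U = \bigl((H_N-i)(H_N+i)^{-1}\bigr)_\omega$$
is unitary. If $x = q(\vX)\Omega$, then $(T \pm i)x$ is represented by the
sequence $(H_N \pm i)q(\tA)\Omega_N$. Therefore
$$U(T+i)x = (T-i)x, \qquad (1-U)(T+i)x = 2ix.$$
Let $\cH$ be the closure of the range of $1-U$. It reduces $U$, it contains
$\cF$, and $1-U$ is injective on it. So $U|_\cH$ is the Cayley transform of the
self-adjoint operator $S = i(1+U)(1-U)^{-1}$, and the displayed equations give
$Sx = Tx$.

If $g$ is continuous on $\R \cup \{\infty\}$, then it is a continuous function
of the Cayley transform, and the conclusion follows because $*$-homomorphisms
respect the continuous functional calculus. In general, let $\chi$ be
continuous with compact support. The case just proved applies to $g\chi$ and to
$1-\chi$, so
$$\|(g(H_N))_\omega\,\xi - (g\chi)(S)\xi\|
    \le \|g\|_\infty \|(1-\chi)(S)\xi\|.$$
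Now let $\chi$ increase to 1.
\end{proof}

\begin{proof}[Proof of \thm{th:laws}(a)]
The second moments of $\cL[p(\tA)]$ are bounded by \eqref{e:gw}, so the
sequence is tight. If it converges to $\mu$ along a subsequence, choose $\omega$
to contain that subsequence. \lem{l:limit} with $\xi = \Omega$ says that $\mu$
is the spectral measure of $S$ at $\Omega$.
\end{proof}

The next lemma includes \thm{th:laws}(b). Let $\delta(z)$ be the distance from
$\Omega$ to $(T-z)\cD$.

\begin{lemma} \label{l:criterion}
In each open half-plane $\pm \im z > 0$, the zero set of $\delta$ is either
discrete or the whole half-plane. $T$ is determinate if and only if the second
case occurs in at least one of them.
\end{lemma}

\begin{proof}
Let $T_0$ be a symmetric operator on a separable Hilbert space with both
deficiency indices infinite. Then $T' = T \oplus T_0$ has equal deficiency
indices, so it has a self-adjoint extension $S$, and $T$ has at least one law.
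Give the domain of $S$ the graph norm. For non-real $z$, the map $S-z$ is an
isomorphism from this domain to the whole space. Thus $\delta(z) = 0$ if and
only if $(S-z)^{-1}\Omega$ lies in the graph closure of $\cD$. The vector
$(S-z)^{-1}\Omega$ is analytic in $z$ in the graph norm, which proves the first
claim.

If $\delta(z) = 0$, then \eqref{e:quasi} with $\psi \in \cD$ shows that
$G_\mu(z)$ is the same for all laws $\mu$ of $T$. The values of $G_\mu$ on
either half-plane determine $\mu$.

Conversely, suppose that both zero sets are discrete, and choose $z$ with
$\delta(z) > 0$ and $\delta(\bar z) > 0$. Let $\xi$ and $\eta$ be the components
of $\Omega$ orthogonal to the ranges of $T'-z$ and $T'-\bar z$, respectively.
Both are non-zero. Let $U_0$ be the isometry $(T'-z)x \mapsto (T'-\bar z)x$
between the closures of these ranges. By von Neumann's theorem
\cite[\S X.1]{RS}, each unitary map $W$ between their orthogonal complements
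gives a self-adjoint extension $S$ of $T'$ with
$$1 + (z - \bar z)(S-z)^{-1} = U_0 \oplus W.$$
The corresponding law $\mu$ satisfies
$$1 + (z-\bar z)G_\mu(z) = \ip{\Omega,U_0(\Omega-\xi)} + \ip{\eta,W\xi}.$$
Choose $W$ with $\ip{\eta,W\xi} \ne 0$. Then $W$ and $-W$ give different laws.
\end{proof}

\begin{lemma} \label{l:esa}
If $C$ is symmetric, or if $p$ has degree at most 2, then $T$ is essentially
self-adjoint on $\cD$.
\end{lemma}

\begin{proof}
If $C$ is symmetric, then it is real and we can take $f_j \in \R^m$. The
Hermite basis identifies $\cF$ with $L^2(\R^m,\gamma)$, where $\gamma$ is the
standard Gaussian measure. Then $\cD$ is the space of polynomials, $\Omega = 1$,
and $X_j$ is multiplication by $f_j \cdot x$. So the $X_j$ are classical
Gaussian variables with covariance $C$, and $T$ is multiplication by a real
polynomial $h$. Suppose that $u \in L^2(\gamma)$ is orthogonal to
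$(T \pm i)\cD$. The complex measure $\bar u\,(h \pm i)\,d\gamma$ has all moments
equal to 0. By the Cauchy-Schwarz inequality it also has exponential moments of
every order. Its Fourier transform is therefore entire and vanishes, so $u=0$.

If $p$ has degree at most 2, then for some constant $K$ and all $x \in \cF_n$,
$$\|T^kx\| \le K^k(n+2)(n+4)\cdots(n+2k)\|x\|.$$
So $\cD$ consists of analytic vectors, and Nelson's theorem
\cite[Th.~X.39]{RS} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:joint} and \ref{th:main}(a)]
Apply \lem{l:limit} to $p_k$. The resulting operator $S$ extends the
self-adjoint operator $T_k$, so its resolvents agree on $\cF$ with those of
$T_k$. Hence $\cF$ reduces $S$, and $(g_k(p_k(\tA)))_\omega$ preserves $\cF$ and
acts there as $g_k(T_k)$. Multiplying these operators gives the limit in
\thm{th:joint} along $\omega$. Since $\omega$ is arbitrary, the ordinary limit
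exists. The last sentence of \thm{th:joint} is \lem{l:esa}. \thm{th:main}(a) is
the case $n=1$, with $\vX$ identified as in the proof of that lemma.
\end{proof}

\subsection{A qubit with no central limit}

For an integer $M \ge 0$, let $\Gamma_M$ be the symmetric tridiagonal matrix
indexed by $0,\ldots,M$, with zero diagonal and with off-diagonal entries
$$(\Gamma_M)_{n,n+1} = \gamma_n = \bigl((n+1)(M-n)\bigr)^{3/2}.$$

\begin{lemma} \label{l:jacobi}
If $M$ is even, then $\Gamma_M$ has a null vector $\psi$ with $\psi_0 = 1$ and
$\|\psi\|^2 \le 120$. If $M$ is odd, then every eigenvalue of $\Gamma_M$ has
absolute value at least $(M/2)^{3/2}/15$.
\end{lemma}

\begin{proof}
Let
$$u_k = \prod_{j=1}^k \frac{2j-1}{2j}, \qquad
w_k = \prod_{j=1}^k \frac{2j+1}{2j} = (2k+1)u_k.$$
Induction gives $u_k \le (k+1)^{-1/2}$ and $w_k \ge (k+1)^{1/2}$, and the latter
implies $u_k \ge \frac12(k+1)^{-1/2}$. We also need the sum
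$$s_h = \sum_{k=0}^{h-1} \bigl((k+1)(h-k)\bigr)^{-3/2}.$$
In each term, one of the two factors is at least $(h+1)/2$. Thus
$$s_h \le 2^{5/2}\zeta(3/2)(h+1)^{-3/2} \le 15(h+1)^{-3/2}.$$

If $M = 2h$, define $\psi$ to vanish at odd indices, with $\psi_0 = 1$ and
$$\gamma_{2k}\psi_{2k} + \gamma_{2k+1}\psi_{2k+2} = 0 \qquad (0 \le k < h).$$
Then $\Gamma_M\psi = 0$, and
$$\psi_{2k}^2 = \prod_{j=0}^{k-1}
    \left(\frac{(2j+1)(2h-2j)}{(2j+2)(2h-2j-1)}\right)^3
    = \left(\frac{u_ku_{h-k}}{u_h}\right)^3.$$
Therefore $\|\psi\|^2 \le 8(h+1)^{3/2}s_{h+1} \le 120$.

If $M = 2h-1$, then $\Gamma_M$ exchanges the even and odd coordinates. Its
eigenvalues are plus and minus the singular values of the $h \times h$
bidiagonal matrix $R$ with
$$R_{k,k} = \gamma_{2k}, \qquad R_{k,k+1} = \gamma_{2k+1}.$$
The inverse of $R$ is upper triangular. Write $j' = h-1-j$. Since
\begin{gather*}
\gamma_{2l}^{2/3} = (2l+1)(2l'+1), \\
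\left(\frac{\gamma_{2j+1}}{\gamma_{2j}}\right)^{2/3}
    = \frac{2j+2}{2j+1}\cdot\frac{2j'}{2j'+1},
\end{gather*}
we obtain for $k \le l$ that
\begin{align*}
\bigl((R^{-1})_{k,l}\bigr)^2 &= \frac1{\gamma_{2l}^2}\prod_{j=k}^{l-1}
    \frac{\gamma_{2j+1}^2}{\gamma_{2j}^2}
    = \left(\frac{u_ku_{l'}}{w_lw_{k'}}\right)^3 \\
&\le \bigl((k+1)(k'+1)(l+1)(l'+1)\bigr)^{-3/2}.
\end{align*}
Summing over $k$ and $l$ shows that the Hilbert-Schmidt norm of $R^{-1}$ is at
most $s_h \le 15(M/2)^{-3/2}$.
\end{proof}

\begin{proof}[Proof of \thm{th:main}(b)]
We first treat the qubit with density matrix $(I+r\sigma_z)/2$ and the
polynomial \eqref{e:cubic}. If $b = (\tA_1 - i\tA_2)/2$, then expanding gives
$$p(\tA) = 4(bb^*b + b^*bb^*).$$
Decompose $(\C^2)^{\otimes N}$ into irreducible representations of
$\mathrm{SU}(2)$. Each summand has spin $M/2$ for some $M \equiv N \pmod 2$. It
has an orthonormal basis $\ket0,\ldots,\ket{M}$ in which
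$\sum_k \sigma_z^{(k)}$ has the eigenvalues $M-2n$ and
$$b\ket{n} = \sqrt{(n+1)(M-n)/N}\;\ket{n+1}.$$
So $p(\tA)$ acts on the summand as $4N^{-3/2}\Gamma_M$.

The density matrix of $\rho^{\otimes N}$ is a function of
$\sum_k \sigma_z^{(k)}$, so it is diagonal in these bases. Within each summand
of positive probability, the weight of $\ket{n}$ is proportional to $\theta^n$,
where $\theta = (1-r)/(1+r)$. The conditional probability of $\ket0$ is thus at
least $1-\theta \ge r$. If $N$ is even, \lem{l:jacobi} gives
$$\Pr[p(\tA) = 0] \ge \frac{r}{120}.$$
On the other hand $M \ge \sum_k \sigma_z^{(k)}$, so Chebyshev's inequality gives
$\Pr[M < rN/2] \le 4/(r^2N)$. If $N$ is odd, \lem{l:jacobi} then gives
$$\Pr\left[|p(\tA)| < \frac{r^{3/2}}{30}\right] \le \frac4{r^2N}.$$
Every limit point along even $N$ has an atom at 0, and no limit point along odd
$N$ has one. So there is no limit.

Now let $C$ be any covariance matrix. Since $C \ge 0$, the kernel of its real
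part lies in the kernel of its imaginary part. By a real invertible change of
variables, we can make the real part a diagonal projection and then put the
antisymmetric imaginary part in normal form. Then $C$ is block diagonal, with
blocks
$$(0), \qquad (1), \qquad \begin{pmatrix} 1 & ir \\ -ir & 1 \end{pmatrix}
    \quad (0 < r \le 1).$$
These blocks are realized on a qubit by the operator 0 in the tracial state, by
$\sigma_x$ in the tracial state, and by $(\sigma_x,\sigma_y)$ in the state
above. The tensor product of these qubits is a model with covariance $C$. If
$C$ is not symmetric, then there is a block of the third kind, and we apply
\eqref{e:cubic} to its two variables. If $C$ is invertible, then every $r$ is
less than 1 and the state is faithful.
\end{proof}

\subsection{Every law is a limit}

Here we prove \thm{th:laws}(c). If $C=0$, then $T$ is a scalar and we can take
every $A_j = 0$. So assume that $m \ge 1$, and let $d \ge 1$ bound the degree of
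$p$. Implied constants depend only on $p$ and $C$.

\begin{lemma} \label{l:shell}
Let $\mu$ be a law of $T$, let $Z$ be a finite set of numbers with
$\im z \ge 1$, and let $\eta > 0$. For all sufficiently large $L$, there is a
Hermitian operator $V$ on $\cF_{2L}$ that vanishes on $\cF_L$ and has
$\|V\| \le L^{d+2}$, with the following property. For each $z \in Z$ there is
$\psi \in \cF_{2L}$ with $\|\psi\| \le 1$,
$$\ip{\Omega,\psi} = G_\mu(z), \qquad \|(T+V-z)\psi - \Omega\| \le \eta.$$
\end{lemma}

\begin{proof}
Let $S \supseteq T$ give the law $\mu$, and let $u_z = (S-z)^{-1}\Omega$. Let
$\cW$ be the span of $\cF_{L+d}$ and the vectors $u_z$, and let $\Pi$ be the
projection onto $\cW$. If $L \ge 2d + |Z|$, there is an isometry
$J:\cW \to \cF_{2L-d}$ which is the identity on $\cF_{L+d}$. Let $S'$ be $S$
times its spectral projection for $[-L^{d+1},L^{d+1}]$. Define a Hermitian
operator on $\cF_{2L}$ by
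$$\Delta = J\Pi S'J^* - \Pi_{2L}T\Pi_{2L}.$$
Its norm is $O(L^{d+1})$. If $x \in \cF_L$, then $Sx = Tx \in \cF_{L+d}$, so
$\Delta x = J\Pi(S'-S)x$. Hence
$$\|\Delta x\| \le L^{-d-1}\|T^2x\| = O(1/L)\|x\|.$$
It follows that
$$V = (1-\Pi_L)\Delta(1-\Pi_L)$$
satisfies $\|V-\Delta\| = O(1/L)$. Let $\psi = Ju_z$. Then $\|\psi\| \le 1$ and
$\ip{\Omega,\psi} = \ip{\Omega,u_z} = G_\mu(z)$. Since $T\psi \in \cF_{2L}$,
$$(T+\Delta-z)\psi = J\Pi(S'-z)u_z = \Omega + J\Pi(S'-S)u_z.$$
The last term tends to 0 as $L \to \infty$ because $u_z$ is in the domain of
$S$.
\end{proof}

The next lemma supplies the register. Let $\cK$ be a Hilbert space with the
state given by a unit vector $o$. We embed $\cK$ isometrically in
$\cK^{\otimes N}$ by sending $o$ to $o^{\otimes N}$, and each $v \perp o$ to
$$N^{-1/2}\sum_{k=1}^N o^{\otimes k-1} \otimes v \otimes o^{\otimes N-k}.$$

\begin{lemma} \label{l:register}
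Let $B$ be a bounded operator on $\cK$ with $\ip{o,Bo} = 0$. There is a
polynomial $\widehat B$, independent of $N$, in the averages of finitely many
bounded, self-adjoint, mean 0 operators on $\cK$, with two properties. First,
$\widehat B$ and its adjoint preserve $\cK \subseteq \cK^{\otimes N}$, and
$\widehat B$ acts there as $N^{-1/2}B$. Second, $\widehat B$ vanishes if the
averages are replaced by quasi-free variables.
\end{lemma}

\begin{proof}
By linearity we may assume that $B$ is self-adjoint. Let $Q$ be the projection
onto $o^\perp$, let $B' = QBQ$, and let $G = \ket{Bo}\bra{o}$. Then
$B = B' + G + G^*$. Define
$$\widehat B = \widetilde{B'} + E + E^*, \qquad E = \tQ\tG - 2\tG\tQ.$$
This is a polynomial in the averages of $B'$, $Q$, and the real and imaginary
parts of $G$. The operator $n = N^{1/2}\tQ$ counts the tensor factors orthogonal
to $o$, and $n\tG = \tG(n+1)$. So
$$E = N^{-1/2}\tG(1-n), \qquad E^* = N^{-1/2}(1-n)\tG^*.$$
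These operators preserve $\cK$ and act on it as $N^{-1/2}G$ and $N^{-1/2}G^*$.
Likewise $\widetilde{B'}$ acts as $N^{-1/2}B'$. Finally, $B'$ and $Q$ annihilate
$o$, so they have variance 0 and their quasi-free variables are 0. Every term of
$\widehat B$ contains one of them.
\end{proof}

\emph{The model.} The Hilbert space of one sample is
$(\C e_0 \oplus \C^m) \otimes \cK$, with state vector $e_0 \otimes o$. The
register $\cK$ will be specified below. On the first factor, let
$$A(f) = \ket{f}\bra{e_0} + \ket{e_0}\bra{f} \qquad (f \in \C^m).$$
We take $A_j = A(f_j)$ for $j \le a$, which gives the covariance $C$. We also
include the variables $A(e_s)$ and $A(ie_s)$, where $e_1,\ldots,e_m$ is the
standard basis of $\C^m$. The average $b_s^*$ of $\ket{e_s}\bra{e_0}$ is a
linear combination of their averages.

Occupation numbers identify the $N$th symmetric power of $\C e_0 \oplus \C^m$
with $\cF_N$, and $e_0^{\otimes N}$ with $\Omega$. On this space,
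$$b_s^*\ket{\alpha} = \sqrt{(\alpha_s+1)(1-|\alpha|/N)}\;\ket{\alpha+e_s}.$$
The operator $\tA_j$ is obtained from $X_j$ by replacing the creation operators
$c^*(e_s)$ with $b_s^*$, and likewise for their adjoints. Therefore
$T_N = p(\tA_1,\ldots,\tA_a)$ satisfies
\begin{equation} \label{e:hp}
\begin{split}
\|T_N\Pi_{3L}\| &= O(L^{d/2}), \\
\|(T_N - T)\Pi_{3L}\| &= O(L^{d/2+1}/N)
\end{split}
\end{equation}
when $N \ge 3L+d$. The operators $\nu_s = b_s^*b_s$ and $\nu = \sum_s \nu_s$ are
diagonal, and the eigenvalue of $\nu_s$ at $\ket{\alpha}$ is
$$\nu_s(\alpha) = \alpha_s\bigl(1 - (|\alpha|-1)/N\bigr).$$
If $|\alpha| \le 3L$ and $N \ge 36L^2$, then
\begin{equation} \label{e:nu}
|\nu_s(\alpha) - \alpha_s| \le \tfrac14, \qquad \nu(\alpha) \ge |\alpha|/2.
\end{equation}

\emph{The polynomial.} Let $\kappa = 2m+d+2$ and $\eps = N^{-1/2}$. We will
choose bounded operators $B_0,\ldots,B_m$ and $D_0,\ldots,D_m$ on $\cK$. The
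$B_s$ will have mean 0 and $B_0$ will be self-adjoint. The $D_s$ will be real,
diagonal, and zero on $o$. On $\cF_N \otimes \cK$, define
\begin{align*}
Y_1 &= \eps\,\nu^{40\kappa} \otimes B_0 \\
&\quad + \eps\sum_{s=1}^m \bigl(\nu^{40\kappa}b_s^* \otimes B_s
    + b_s\nu^{40\kappa} \otimes B_s^*\bigr), \\
Y_2 &= \eps\,(\nu^{120\kappa} \otimes 1)\sum_{s=1}^m
    (\nu_s \otimes D_0 - 1 \otimes D_s)^2.
\end{align*}
After we expand the squares, $Y_1+Y_2$ is a finite sum of terms
$\eps\,q \otimes B$, where $q$ is a fixed polynomial in the $b_s$ and $b_s^*$
and $B$ has mean 0. Replace each term by $q\widehat B$, add $p$, and let $P$ be
the self-adjoint part of the result. We include in the model the finitely many
variables that \lem{l:register} requires. By that lemma,
$P(X_1,\ldots,X_{a'}) = p(X_1,\ldots,X_a)$. Moreover $P(\tA)$ preserves
$\cF_N \otimes \cK$, which contains the state vector $\Omega \otimes o$, and it
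acts there as
$$H_N = T_N \otimes 1 + Y_1 + Y_2.$$
The operator $P(\vX)$ on the larger Fock space extends $T$. So by
\thm{th:laws}(a), every limit point of $\cL[P(\tA)]$ is a law of $T$. It remains
to choose the register so that every law occurs.

\emph{The register.} Choose laws $\mu_1,\mu_2,\ldots$ of $T$ so that every law
is the limit of a subsequence. This is possible because the space of
probability measures on $\R$ is separable and metrizable. Let $z_j = i(1+1/j)$.
Choose integers $L_k$, with $L_1$ large and $L_{k+1} \ge 9L_k^2$, such that
\lem{l:shell} holds at $L = L_k$ for $\mu_k$, the set $\{z_1,\ldots,z_k\}$, and
$\eta = 1/k$. Let $V_k$ be the resulting matrix, and let
$$N_k = L_k^{60\kappa}.$$
The space $\cK$ has an orthonormal basis that consists of $o$ and of
\emph{vertices} $v$. Each vertex has a \emph{generation} $k(v)$ and a
\emph{position} $\alpha(v) \in \Z_{\ge 0}^m$, and we write
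$$[v] = \ket{\alpha(v)} \otimes v.$$

We describe generation $k$. Abbreviate $L = L_k$ and $V = V_k$, and take
$N = N_k$, so that $\eps = L^{-30\kappa}$. Let $\Sigma$ be the set of $\alpha$
with $L \le |\alpha| \le 2L$. Each point of $\Sigma$ is joined to $Le_1$ by at
most $5L$ steps $\pm e_s$ within $\Sigma$: move all particles to the first mode,
at two steps each, and then remove the excess. Thus for each ordered pair
$\beta,\gamma \in \Sigma$, there is a walk in $\Sigma$ from $\beta$ to $\gamma$
that has exactly $12L$ points, if we allow it to pause. We create a \emph{wire}
of new vertices $v_1,\ldots,v_{12L}$ whose positions are the points of this
walk. Generation $k$ consists of one wire for each ordered pair. It has
$O(L^{2m+1})$ vertices, which is at most $L^\kappa$.

Let $\lambda = L^{4\kappa}$. We choose the entries of the $B_s$ along the wire
from $\beta$ to $\gamma$ so that, for $N = N_k$,
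\begin{equation} \label{e:wire}
\begin{split}
\ip{[v_1],\,Y_1(\ket{\beta} \otimes o)} &= \lambda, \\
\ip{[v_{j+1}],\,Y_1[v_j]} &= \lambda^2, \\
\ip{\ket{\gamma} \otimes o,\,Y_1[v_{12L}]} &= \lambda V_{\gamma\beta}/2.
\end{split}
\end{equation}
A step $\pm e_s$ uses one entry of $B_s$. A pause, or an end of the wire, uses a
conjugate pair of entries of $B_0$. All entries of the $B_s$ that are not
assigned by some wire are 0.

Each assigned entry is the desired value in \eqref{e:wire}, or its conjugate,
divided by a positive factor that comes from $\eps$, $\nu^{40\kappa}$, and
possibly $b_s^*$. The desired value is at most $L^{8\kappa}$ in modulus, and the
factor is at least $\frac12\eps(L/2)^{40\kappa}$. So each entry is
$O(L^{-2\kappa})$, and generation $k$ contributes $O(1/L_k)$ to the
Hilbert-Schmidt norm of each $B_s$. Since $L_1$ is large, $\|B_s\| \le 1$.

Finally, for $v$ in generation $k$ and $1 \le s \le m$, let
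$$D_0v = \frac{v}{L_k}, \qquad D_sv = \frac{\nu_s(\alpha(v))}{L_k}\,v,$$
where $\nu_s$ is evaluated at $N = N_k$. These operators have norm at most 2.
This completes the definition of the model and of $P$.

From now on fix a large $k$, and let $L = L_k$, $V = V_k$, and $N = N_k$. Let
$\cE$ be the span of $\cF_N \otimes o$ and the vectors $[v]$ of generation $k$.

\begin{lemma} \label{l:bounds}
(a) $Y_1$ changes the level by at most 1. Its norm is at most $L^{12\kappa}$ on
levels up to $3L$, and is $O(1/L)$ on levels up to $\sqrt L + 1$.

(b) $Y_2$ is diagonal in the basis of $\cF_N \otimes \cK$ and vanishes on $\cE$.
On each basis vector $\ket{\alpha} \otimes v \notin \cE$ with
$\sqrt L \le |\alpha| \le 3L$, its eigenvalue is at least $L^{27\kappa}$.
\end{lemma}

\begin{proof}
The norm of $Y_1$ on levels up to $n$ is
$O(L^{-30\kappa}(n+1)^{40\kappa+1})$, which gives (a).

The first sentence of (b) is immediate from the definition of the $D_s$. For
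the second, we claim that for some $s$, the eigenvalue of
$\nu_s \otimes D_0 - 1 \otimes D_s$ at $\ket{\alpha} \otimes v$ is at least
$1/(2L)$ in modulus. If $k(v) = k$, then $\alpha \ne \alpha(v)$ by hypothesis.
If $k(v) < k$, then $\alpha \ne \alpha(v)$ because
$|\alpha(v)| \le 2L_{k-1} < \sqrt L$. In both cases some coordinate differs by at
least 1, and the claim follows from \eqref{e:nu} and $L_{k(v)} \le L$. If
$k(v) > k$, then $|\alpha(v)| - |\alpha| \ge L_{k(v)}/2$, so some coordinate
differs by at least $L_{k(v)}/(2m)$. By \eqref{e:nu}, the eigenvalue is then at
least $1/(4m) \ge 1/(2L)$ in modulus. Given the claim, the eigenvalue of $Y_2$
is at least
$$L^{-30\kappa}(\sqrt L/2)^{120\kappa}(2L)^{-2} \ge L^{27\kappa}. \qedhere$$
\end{proof}

\begin{proof}[Proof of \thm{th:laws}(c)]
Let $z \in \{z_1,\ldots,z_k\}$, and let
$\psi = \sum_\alpha \psi(\alpha)\ket{\alpha}$ be given by \lem{l:shell}. We
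extend $\psi \otimes o$ to an approximate solution of
$(H_N-z)\Psi = \Omega \otimes o$ in two steps.

First we fill in the wires of generation $k$. On the wire from $\beta$ to
$\gamma$, for $1 \le j \le 6L$, let
\begin{align*}
\phi_{2j} &= (-1)^j\,\psi(\beta)/\lambda, \\
\phi_{2j-1} &= (-1)^{j-1}\,\overline{V_{\gamma\beta}}\,\psi(\gamma)/(2\lambda).
\end{align*}
Let $\Phi$ be the sum of $\phi_j[v_j]$ over all vertices of these wires, and let
$\Psi = \psi \otimes o + \Phi$. Then
$$\|\Phi\| \le L^{\kappa/2}L^\kappa/\lambda \le L^{-2\kappa},$$
so $\|\Psi\| \le 2$, and $\|(T_N-z)\Phi\| = O(1/L)$ by \eqref{e:hp}. Also
$Y_2\Psi = 0$ because $\Psi \in \cE$.

By \eqref{e:wire}, and since $6L$ is even, the coefficient of $Y_1\Psi$ at each
$[v_j]$ is a sum of two terms that cancel. The two ends of the wire contribute
$$\tfrac12\bigl(V_{\gamma\beta}\psi(\beta)\ket{\gamma}
    + \overline{V_{\gamma\beta}}\psi(\gamma)\ket{\beta}\bigr) \otimes o.$$
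Since $V$ is Hermitian and supported on $\Sigma$, the sum over all wires gives
$$Y_1\Psi = V\psi \otimes o + \chi, \qquad \chi \perp \cE.$$

Second we remove $\chi$, which lies in levels up to $2L+1$. Write
$\chi = \chi_0 + \chi_1$, where $\chi_0$ is the part in levels below $\sqrt L$.
By \lem{l:bounds}(a),
$$\|\chi_0\| = O(1/L), \qquad \|\chi_1\| \le 2L^{12\kappa}.$$
By \lem{l:bounds}(b), there is a vector $\Psi' \perp \cE$, in the same levels as
$\chi_1$, with
$$Y_2\Psi' = -\chi_1, \qquad \|\Psi'\| \le 2L^{-15\kappa}.$$
Then $\|(T_N+Y_1-z)\Psi'\| = O(L^{-3\kappa})$. Adding up, and using \eqref{e:hp}
to replace $T_N\psi$ by $T\psi$, we obtain
$$(H_N-z)(\Psi+\Psi') = (T+V-z)\psi \otimes o + O(1/L).$$
The right side is within $1/k + O(1/L)$ of $\Omega \otimes o$, while
$$\ip{\Omega \otimes o,\Psi+\Psi'} = \ip{\Omega,\psi} = G_{\mu_k}(z).$$
Let $\mu_k'$ be $\cL[P(\tA)]$ at $N = N_k$. By \eqref{e:quasi}, for each fixed
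$j$,
$$\lim_{k \to \infty} \bigl(G_{\mu_k'}(z_j) - G_{\mu_k}(z_j)\bigr) = 0.$$
Given a law $\mu$ of $T$, pass to a subsequence along which $\mu_k \to \mu$. The
sequence $\mu_k'$ is tight, and each of its limit points along this subsequence
has the same Cauchy transform as $\mu$ at every $z_j$. These points accumulate
at $i$, so $\mu_k' \to \mu$ along the subsequence.
\end{proof}

\subsection{Unbounded variables}

\begin{proof}[Proof of \thm{th:unbounded}]
For (b), equation \eqref{e:gw} holds for the $*$-algebra generated by the $A_j$
on their common domain. \lem{l:limit} uses only \eqref{e:gw} and the fact that
$H_N$ is self-adjoint and agrees with $p(\tA)$ on the vectors $q(\tA)\Omega_N$.
So the proofs are unchanged.

For (a) we use generalized singular values \cite{FK}. Given a faithful normal
tracial state $\tau$, each affiliated operator $Y$ has singular values $s_t(Y)$,
non-increasing in $t > 0$, such that
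\begin{align*}
s_{t+t'}(Y+Y') &\le s_t(Y) + s_{t'}(Y'), \\
s_{t+t'}(YY') &\le s_t(Y)s_{t'}(Y'), \\
s_t(Y) &\le t^{-1/2}\|Y\|_2.
\end{align*}
If $U$ and $U'$ are bounded, then $s_t(UYU') \le \|U\|\,\|U'\|\,s_t(Y)$ and
$s_t(U) \le \|U\|$. Moreover $|\tau(U)| \le \int_0^1 s_t(U)\,dt$.

Let $0 < \eta \le 1$. By truncating and recentering, choose bounded
self-adjoint $B_j$ with mean 0 and $\|A_j-B_j\|_2 \le \eta$. Independent mean 0
terms are orthogonal, so $\|\tA_j - \tB_j\|_2 \le \eta$, and the 2-norms of
$\tA_j$ and $\tB_j$ are bounded independently of $N$ and $\eta$. Expand
$p(\tA) - p(\tB)$ as a telescoping sum in which each term has one factor
$\tA_j - \tB_j$. The inequalities above give
$$s_t\bigl(p(\tA) - p(\tB)\bigr) \le K(t)\eta,$$
where $K(t)$ does not depend on $N$ or $\eta$. The difference of the resolvents
of $p(\tA)$ and $p(\tB)$ at $z$ has norm at most $2/|\im z|$. By the resolvent
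identity, its singular value at $t$ is at most $K(t)\eta/|\im z|^2$. So the
Cauchy transforms of the two distributions differ by at most
$$\frac{2t}{|\im z|} + \frac{K(t)\eta}{|\im z|^2}$$
for all $N$. Let $N \to \infty$ and apply \thm{th:main}(a) to the $B_j$. Then let
$\eta \to 0$, so that the covariance of the $B_j$ tends to $C$, and finally let
$t \to 0$. The Cauchy transform of $\cL[p(\tA)]$ converges pointwise to that of
$\cL[p(\vX)]$, which implies weak convergence.
\end{proof}

\section{Not the theorem}
\label{s:not}

We finish with examples that rule out three plausible variations of our
results.

First, one might expect the criterion for convergence to be essential
self-adjointness. It is strictly weaker. Take the covariance of position and
momentum in the oscillator ground state, so that $\cF = L^2(\R)$, $X_1 = x$,
$X_2 = -i\,d/dx$, and $\cD$ is spanned by the Hermite functions. Let
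$$T = p(\vX) = X_1^3X_2 + X_2X_1^3 = -i\Bigl(2x^3\frac{d}{dx} + 3x^2\Bigr).$$
Since $\cD$ is dense in the Schwartz space, $u \in L^2(\R)$ is orthogonal to
$(T-z)\cD$ if and only if $Tu = \bar zu$ in the sense of distributions. On each
half-line, the solutions are the multiples of
$$|x|^{-3/2}\exp\bigl(-i\bar z/(4x^2)\bigr).$$
If $\im z < 0$, this function is not square integrable near 0. If $\im z > 0$,
it is square integrable and vanishes to infinite order at 0. So the deficiency
indices of $T$ are 0 and 2, and $T$ has no self-adjoint extension on $\cF$. Yet
$T$ is determinate by \thm{th:laws}(b), and $\cL[p(\tA)]$ converges for every
model with this covariance.

Second, one might hope to take $P = p$ in \thm{th:laws}(c). The square of the
same polynomial shows that this is impossible in general. For $z = iy$ with
$y > 0$, the solution above is positive, so it is not orthogonal to $\Omega$. By
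\lem{l:criterion}, $\delta(z) > 0$ outside of a discrete subset of the upper
half-plane. Every non-real number is $z^2$ for some $z$ in the upper half-plane,
and
$$(T^2-z^2)\cD \subseteq (T-z)\cD.$$
Hence $T^2$ is not determinate. But $\cL[p(\tA)^2]$ converges for every model,
because $\cL[p(\tA)]$ does. By \thm{th:laws}(c), there is another polynomial with
the same quasi-free operator $T^2$ whose distribution diverges in some model.

Third, one might try to combine Theorems \ref{th:main}(a) and
\ref{th:unbounded}(a) by assuming only finite variance and a symmetric
covariance. Let $\cM$ be the algebra of bounded measurable functions from $\R$
to the $3 \times 3$ matrices, with matrix units $E_{jk}$ for $0 \le j,k \le 2$.
Let $\rho$ be the integral of the $(0,0)$ entry against the Cauchy distribution,
and let
$$A = E_{01} + E_{10}, \qquad B = x(E_{12} + E_{21}).$$
Polynomials in the averages are matrix-valued functions on $\R^N$, so their
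distributions are well-defined. The variable $A$ is bounded, and $B$ is 0 with
probability 1. The covariance is diagonal, with entries 1 and 0. However,
$$i[A,B] = ix(E_{02} - E_{20})$$
has the Cauchy distribution, and
$$i[\tA,\tB] = \frac1N\sum_{k=1}^N \bigl(i[A,B]\bigr)^{(k)}$$
is the mean of $N$ independent copies of it. So this commutator has the Cauchy
distribution for every $N$, while its classical value is 0. Without a trace, a
moment hypothesis has to control products of the variables and not only the
variables themselves.

\end{document}
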